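\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathsf U}
\newcommand{\Q}{\mathsf Q}
\newcommand{\h}{\mathsf h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eins}{\mathbf 1}
\newcommand{\Vref}{V_{\mathrm{ref}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity in the gaps and Landau's bound]{Convexity in the gaps and Landau's bound for one-dimensional quantum gases}
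\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy--momentum spectrum of $N$ spinless fermions or impenetrable bosons on a circle at fixed density $\rho$. At every density and coupling strength, and uniformly in $N$, we prove
\begin{itemize}
\item[A] Landau's linear lower bound: a state of momentum $P$ has excitation energy at least a constant times $\dist(P,2\pi\rho\Z)$;
\item[B] matching upper and lower bounds on the bottom of the excitation spectrum and on the structure factor.
\end{itemize}
Statement A holds for convex repulsions whose second derivative decays at most exponentially, including Coulomb, Yukawa and dipolar interactions. Statement B holds for all Riesz interactions $|x|^{-s}$ with $s>0$. The proofs rest on the strict convexity of the energy in the gaps between consecutive particles.
\end{abstract}

\maketitle

\section{Introduction}

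Let $\rho>0$ and consider $N\geq3$ quantum particles on a circle of length $L=N/\rho$. For an even, $L$-periodic potential $W$ which is finite and convex on $(0,L)$ we put
\[
H=-\sum_{j=1}^N\partial_{x_j}^2+\sum_{1\le i<j\le N}W(x_i-x_j).
\]
We let $H$ act either on antisymmetric wave functions with $N$ odd (spinless fermions, see Remark \ref{rem:even} for even $N$), or on symmetric wave functions which vanish whenever two particles meet (impenetrable bosons). In both cases $H$ is defined by its quadratic form on all such $H^1$ functions of finite potential energy. For bosons the vanishing is automatic if $W$ is not integrable at the origin. The operator $H$ commutes with the total momentum $-i\sum_j\partial_{x_j}$. We denote by $E_N(P)$ its lowest eigenvalue at total momentum $P\in\frac{2\pi}L\Z$.

Landau's theory of quantum liquids \cite{Lan41} predicts that $E_N(P)-E_N(0)$ grows at least linearly in $|P|$ for small $P$, with a slope that stays positive as $N\to\infty$ at fixed density. Trial states only give upper bounds. A lower bound has to exclude every state, including those made of a very large number of soft excitations. Cornean, Derezi\'nski and Zi\'n \cite{CDZ09} formulated the positivity of this slope as a conjecture for repulsive Bose gases. In one dimension a Galilean boost changes the momentum by $2\pi\rho$ at a cost of order $1/N$, see \cite{Blo73}. Hence the prediction has to be read modulo $2\pi\rho$. Our first result proves it for convex repulsions.

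\begin{thm}\label{thm:intro1}
Let $a,b,\rho>0$. There is $v=v(a,b,\rho)>0$ with the following property. If $N\ge3$ and
\begin{equation}\label{eq:W}
W''(x)\geq be^{-ax}\quad\text{on }(0,L)
\end{equation}
in the sense of distributions, then for all $P\in\frac{2\pi}L\Z$
\begin{equation}\label{eq:landau}
E_N(P)-E_N(0)\geq \frac{P^2}{N}+v\,\dist(P,2\pi\rho\Z).
\end{equation}
Moreover, the ground state of $H$ is simple, and the spectral gap above it lies between $\min(2\pi v,4\pi^2\rho)/L$ and $4\pi^2\rho/L$.
\end{thm}

There is no smallness assumption and no upper bound on $W$. Condition \eqref{eq:W} holds, with $a,b$ independent of $L$, for the periodisation of any non-constant completely monotone potential, see Example \ref{ex:cm}. To our knowledge, a bound of the form \eqref{eq:landau} at fixed density and coupling was previously available for continuum gases only in exactly solvable cases.

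For the Riesz potentials $w(x)=\alpha|x|^{-s}$ with $\alpha,s>0$ we can determine the order of the excitation energy. Here $W$ is defined, up to an irrelevant constant, by
\begin{equation}\label{eq:per}
W''(x)=\sum_{n\in\Z}w''(|x+nL|),\qquad W(L-x)=W(x).
\end{equation}
For $0<k\le\pi\rho$ put
\[
\Omega_s(k)=\begin{cases}k&\text{if }s>1,\\ k\sqrt{\log(2\pi\rho/k)}&\text{if }s=1,\\ k^{(1+s)/2}&\text{if }0<s<1,\end{cases}
\]
and $\Omega_s(0)=0$. The structure factor of the normalised ground state $\Psi$ is
\[
S_N(k)=\frac1N\int\Big|\sum_je^{ikx_j}\Big|^2|\Psi|^2\,dx .
\]

\begin{thm}\label{thm:intro2}
Let $\alpha,s,\rho>0$ and let $W$ be the periodic Riesz potential. There are $c,C>0$, independent of $N$, such that for all $P\in\frac{2\pi}L\Z$ and $k=\dist(P,2\pi\rho\Z)$
\[
c\,\Omega_s(k)\le E_N(P)-E_N(0)-\frac{P^2}N\le C\,\Omega_s(k).
\]
If $k\neq0$, then also
\[
c\,\frac{k^2}{\Omega_s(k)}\le S_N(k)\le C\,\frac{k^2}{\Omega_s(k)} .
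\]
\end{thm}

For $s>1$ this is the linear dispersion and the linear structure factor of a Luttinger liquid \cite{Hal81}. For $s=1$ it is the plasmon dispersion of the one-dimensional electron gas \cite{Sch93}.

Let us explain the mechanism. We start from the idea used by Huesmann and M\"uller \cite{HM25} for classical point processes. One describes a configuration by its gaps and interpolates two configurations gap by gap. Along this interpolation the entropy is convex, and the interaction energy is convex with an explicit gain. The gain degenerates on large gaps. In \cite{HM25} it is turned into a uniform estimate by Cauchy--Schwarz or H\"older type bounds on a class of processes where a moment of the inverse modulus of convexity is bounded.

An excited state cannot be assumed to lie in such a class. We therefore use the gain twice, in both cases along paths in imaginary time. First, it shows that a large gap costs a large energy. Consequently, a state can violate the moment bound on a block of particles only by paying for it with its own energy. Second, where the moment bound holds, the gain forces the ground state $\psi$ to be quantitatively log-concave. The Hessian of $-\log\psi$ is then at least of order $|\kappa|$ on a wave of displacements with wave number $\kappa$.

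To conclude, we differentiate an eigenfunction of quasi-momentum $q$ in the direction of such a wave. The derivative has quasi-momentum $q-\kappa$, and Bochner's formula shows that, on average over $\kappa$, its energy is lower by a multiple of $|\kappa|$. This gives a recursion for the bottom of the spectrum. It may have to be applied of order $N$ times, so no fixed fraction of the energy may be lost in one step. The loss caused by large gaps is proportional to $|\kappa|$, and this is what makes the recursion solvable.

The limits of our results are as follows. We do not prove that $E_N(P)-E_N(0)$ converges as $N\to\infty$, nor that the limit is subadditive; both are further parts of the conjecture in \cite{CDZ09}. We do not identify the optimal slope with the speed of sound. Penetrable bosons, potentials of finite range and higher dimensions are not covered.

\subsection{Related literature}
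The excitation spectrum is known for impenetrable bosons without further interaction \cite{Gir60}, for the contact interaction \cite{Lie63}, and for the inverse square potential \cite{Sut72}. For non-integrable Bose gases, Bogoliubov's dispersion relation has been derived in the mean-field regime \cite{Sei11,DN14} and in the Gross--Pitaevskii regime \cite{BBCS19}. In these works the interaction or the density is scaled with the particle number. For weakly interacting fermions on the line, renormalisation group methods give the asymptotics of correlation functions \cite{BGPS94}. The upper bounds in Theorem \ref{thm:intro2} follow the classical sum rule approach \cite{Fey54,PS91}. The new part of that theorem is the lower bound on the energy and its consequences for $S_N$.

That ordering the particles makes a one-dimensional gas convex goes back to Brascamp and Lieb \cite{BL75}. They also proved the log-concavity of ground states and the convexity of the ground state energy \cite{BL76} which we use below. Log-concavity leads to bounds on the spectral gap in terms of the diameter of the configuration space \cite{SWYY85,AC11}, which are of order $N^{-3}$ here. The recent work on the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26} bounds the gap of a log-concave measure in terms of its covariance. Neither type of result distinguishes between momenta, and we use neither.

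Displacement convexity for infinite log-gases was introduced in \cite{EHL21} and developed in gap coordinates in \cite{HM25}. For classical random surfaces, potentials with degenerate convexity are treated in \cite{MP22,Dar23}. The study of the derivatives of an eigenfunction through a matrix operator comes from Bakry--\'Emery theory \cite{BGL14} and from Helffer and Sj\"ostrand \cite{HS94}. Stochastic control representations for Schr\"odinger operators with convex potentials appear in \cite{Bor00}.

\subsection{Overview of the article}
In Section \ref{sec:prelim} we pass to gap coordinates and collect the facts we need about ground states. In Section \ref{sec:gaps} we bound the energy of large gaps from below. Section \ref{sec:hess} contains the lower bound on the Hessian of the ground state. In Section \ref{sec:short} we derive the recursion and prove Theorem \ref{thm:intro1}. Section \ref{sec:long} treats Riesz interactions and proves Theorem \ref{thm:intro2}.

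\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Gaps and quasi-momentum}
Put $\ell=1/\rho$. Particle labels are taken modulo $N$. Let
\[
\U=\Big\{u\in\R^N:\sum_ju_j=0\Big\},\qquad (\sigma u)_j=u_{j+1},\qquad g_j(u)=\ell+u_{j+1}-u_j .
\]
We call $g_j$ the $j$-th gap. Gradients and Laplacians on $\U$ refer to the Euclidean structure inherited from $\R^N$. Let $\Q=\frac{2\pi}N\Z/2\pi\Z$, and write $|q|\in[0,\pi]$ for the distance from $q$ to $2\pi\Z$. A function $f$ on $\U$ lies in the \emph{sector} $q\in\Q$ if $f\circ\sigma=e^{iq}f$.

We parametrise the ordered configurations $x_1<\dots<x_N<x_1+L$ by
\[
x_j=X+\Big(j-\frac{N+1}2\Big)\ell+u_j,\qquad X\in\R,\quad u\in\Delta:=\{u\in\U:g_j(u)>0\text{ for all }j\}.
\]
On $\Delta$ put $V(u)=\sum_{i<j}W(x_j-x_i)$. This function is convex, and it is $\sigma$-invariant because $W(L-x)=W(x)$. We extend it to a lower semicontinuous convex function on $\U$ which equals $+\infty$ outside $\overline\Delta$. Let $\h=-\Delta_\U+V$, with form domain $\{f\in H^1(\U):\int |V||f|^2<\infty\}$.

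\begin{lem}\label{lem:red}
The restriction of $H$ to total momentum $P$ is unitarily equivalent to the restriction of $P^2/N+\h$ to the sector $-P\ell$.
\end{lem}

\begin{proof}
A wave function $\Psi$ is determined by its values on ordered configurations. These values vanish on the boundary and satisfy $\Psi(x_2,\dots,x_N,x_1+L)=\Psi(x)$; for fermions we use that a cyclic permutation of an odd number of variables is even. Conversely, every such function extends to a wave function. The cyclic relabelling acts by $(X,u)\mapsto(X+\ell,\sigma u)$. Total momentum $P$ means $\Psi=e^{iPX}f(u)$, so the condition becomes $f\circ\sigma=e^{-iP\ell}f$. Finally, $\sum_j\partial_{x_j}^2=N^{-1}\partial_X^2+\Delta_\U$, and the functions in $H^1(\U)$ which vanish outside $\overline\Delta$ are those of $H_0^1(\Delta)$.
\end{proof}

\begin{rem}\label{rem:even}
For an even number of fermions the cyclic permutation is odd, and the sector is $\pi-P\ell$. The lower bound \eqref{eq:landau} then holds with $\dist(P-\pi\rho,2\pi\rho\Z)$, and with $\inf\operatorname{spec}\h$ in place of $E_N(0)$.
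\end{rem}

\subsubsection*{Admissible potentials}
Fix $a,b>0$ and let
\[
\phi(y)=\int_y^\infty\frac{b\,(z-y)}{1+e^{az}}\,dz,\qquad\text{so that}\qquad\phi''(y)=\frac b{1+e^{ay}} .
\]
The function $\phi$ is positive and smooth, and $\phi''$ is decreasing with $\phi''(y)\le be^{-ay}$.

\begin{defi}
A \emph{reference potential} is a smooth $\sigma$-invariant function $\Vref$ on $\U$ such that $\Vref-\sum_j\phi(g_j)$ is convex. A potential $V$ is \emph{admissible} for $\Vref$ if $V-\Vref$ is convex, lower semicontinuous, $\sigma$-invariant and finite on a non-empty open set.
\end{defi}

If \eqref{eq:W} holds, the potential of the gas is admissible for $\Vref=\sum_j\phi(g_j)$. Indeed, $V$ contains the $N$ terms $W(g_j)$, and all its other terms are convex.

The average of the vectors $\sigma^ku$, $1\le k\le N$, is zero. Hence every convex $\sigma$-invariant function is minimal at $u=0$. Moreover $\min_jg_j\to-\infty$ as $|u|\to\infty$. It follows that an admissible potential is bounded below and tends to infinity, so $-\Delta_\U+V$ has compact resolvent. We denote its lowest eigenvalue by $E(V)$.

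\begin{lem}\label{lem:approx}
If $V$ is admissible for $\Vref$, there are smooth admissible potentials $V_n\le V$ with $E(V_n)\to E(V)$.
\end{lem}

\begin{proof}
Put $V_0=V-\Vref$ and $Y_n(u)=\inf_{u'}\{V_0(u')+\frac n2|u-u'|^2\}$. These functions are convex and $\sigma$-invariant, they have $n$-Lipschitz gradients, and they increase to $V_0$. The convolution of $Y_n$ with a radial mollifier of small support lies between $Y_n$ and $Y_n+1/n$. Subtracting $1/n$ and adding $\Vref$ defines $V_n\le V$.

The normalised ground states of $V_n$ have bounded energy, so a subsequence converges in $L^2$ and weakly in $H^1$ to a normalised function $f$. We may choose it such that $E(V_n)$ tends to its lower limit. For each $m$, lower semicontinuity gives $\int|\nabla f|^2+(\Vref+Y_m)f^2\le\liminf_nE(V_n)$. Letting $m\to\infty$ yields $E(V)\le\liminf_nE(V_n)$. The reverse inequality follows from $V_n\le V$.
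\end{proof}

\subsubsection*{The ground state}
Let $V$ be smooth and admissible. The normalised ground state $\psi$ is smooth, positive and $\sigma$-invariant. Since $V$ is convex, $\psi$ is log-concave \cite[Theorem 6.1]{BL76}. We put
\[
\mu=\psi^2du,\qquad M=-D^2\log\psi\geq0,\qquad\cL=\Delta_\U+2\nabla\log\psi\cdot\nabla,\qquad\cE(F)=\int|\nabla F|^2d\mu,
\]
and write $\|\cdot\|$ for the norm of $L^2(\mu)$. The map $F\mapsto F\psi$ identifies $-\cL$ with $-\Delta_\U+V-E(V)$ and preserves the sectors. Differentiating $\Delta_\U\log\psi+|\nabla\log\psi|^2=V-E(V)$ twice gives the Riccati equation
\begin{equation}\label{eq:riccati}
\cL M=2M^2-D^2V .
\end{equation}

We use the following standard facts about smooth log-concave measures \cite[Section 3.2]{BGL14}. The space $C_c^\infty(\U)$ is a core for $\cL$. The diffusion $(u_t)_{t\geq0}$ with generator $\cL$ does not explode. Its semigroup $P_t$ is symmetric in $L^2(\mu)$ and satisfies
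\begin{equation}\label{eq:grad}
|\nabla P_tF|\le P_t|\nabla F|,\qquad F\in C_c^\infty(\U).
\end{equation}
Finally, if $F$ is in the domain of $\cL$, then its partial derivatives are in $H^1(\mu)$ and
\begin{equation}\label{eq:bochner}
\|\cL F\|^2\geq\int|D^2F|^2d\mu+2\int\overline{\nabla F}\cdot M\nabla F\,d\mu ,
\end{equation}
where $|D^2F|$ is the Hilbert--Schmidt norm. For $F\in C_c^\infty$ this is Bochner's identity, and the general case follows by approximation and Fatou's lemma.

\section{Convexity of the ground state energy and the cost of large gaps}\label{sec:gaps}

In this section and the next, $V$ is smooth and admissible. The role of the displacement convexity of the entropy is played by the following inequality of Brascamp and Lieb \cite[Section 6]{BL76}. We include its short proof.

\begin{lem}\label{lem:PL}
Let $0<r<1$. Let $V^0,V^1$ differ from $V$ by bounded measurable functions, and assume that
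\[
V((1-r)u+ru')\le(1-r)V^0(u)+rV^1(u')\qquad\text{for all }u,u'\in\U .
\]
Then $E(V)\le(1-r)E(V^0)+rE(V^1)$.
\end{lem}

\begin{proof}
Let $f(u)=e^{-|u|^2}$ and $Z_n(V)=\langle f,(e^{t\Delta_\U/n}e^{-tV/n})^nf\rangle$. This is an integral over $\U^{n+1}$ of the product of a log-concave function, which does not depend on $V$, and $\exp(-\frac tn\sum_{k=1}^nV(u^k))$. The Pr\'ekopa--Leindler inequality gives $Z_n(V)\geq Z_n(V^0)^{1-r}Z_n(V^1)^r$. By Trotter's formula the same inequality holds for $\langle f,e^{-t(-\Delta_\U+V)}f\rangle$. Ground states are positive, so they are not orthogonal to $f$. We conclude by taking logarithms, dividing by $t$ and letting $t\to\infty$.
\end{proof}

We fix the length
\begin{equation}\label{eq:R}
R=2\ell+\frac{24a^2}{\ell\,\phi''(2\ell)} ,
\end{equation}
which depends only on $a,b,\rho$.

\begin{prop}\label{prop:hole}
If $F\in H^1(\mu)$ vanishes on $\{g_j<R\}$ for some $j$, then $\cE(F)\geq4a^2\|F\|^2$.
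\end{prop}

\begin{proof}
Let $r=\ell/(R-\ell)$, so that $(1-r)\ell+rR=2\ell$. The gain in convexity coming from one gap is
\[
\Gamma(y,y')=(1-r)\phi(y)+r\phi(y')-\phi((1-r)y+ry')\geq0 .
\]
Since $V-\phi(g_j)$ is convex,
\begin{equation}\label{eq:gain}
V((1-r)u+ru')\le(1-r)V(u)+rV(u')-\Gamma(g_j(u),g_j(u')).
\end{equation}
On $\{y\le y'\}$ the function $\Gamma$ is decreasing in $y$ and increasing in $y'$. With $\Gamma_*=\Gamma(\ell,R)$ we therefore have, for all real $y,y'$,
\[
\Gamma(y,y')\geq\Gamma_*\big(\eins_{\{y\le\ell\}}-\eins_{\{y'<R\}}\big).
\]
Hence Lemma \ref{lem:PL} applies to
\[
V^0=V-\frac{\Gamma_*}{1-r}\eins_{\{g_j\le\ell\}},\qquad V^1=V+\frac{\Gamma_*}r\eins_{\{g_j<R\}} .
\]
Using $\psi$ and $F\psi$ as trial states, we get
\[
E(V^0)\le E(V)-\frac{\Gamma_*}{1-r}\mu(g_j\le\ell),\qquad E(V^1)\le E(V)+\frac{\cE(F)}{\|F\|^2} .
\]
It follows that $r\,\cE(F)\geq\Gamma_*\,\mu(g_j\le\ell)\,\|F\|^2$.

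The law of $g_j$ is log-concave, and its mean is $\ell$ by $\sigma$-invariance. A log-concave law gives mass at least $1/e$ to each side of its mean \cite[Lemma 5.4]{LV07}. Subtracting from $\phi$ its tangent at $2\ell$ shows that $\Gamma_*\geq(1-r)\ell^2\phi''(2\ell)/2$. Since $(1-r)/r=(R-2\ell)/\ell$, we obtain
\[
\cE(F)\geq\frac{(R-2\ell)\,\ell\,\phi''(2\ell)}{2e}\|F\|^2=\frac{12a^2}{e}\|F\|^2\geq4a^2\|F\|^2 .\qedhere
\]
\end{proof}

A long block of particles typically contains some gaps larger than $R$. We will only need an averaged bound, which is a local version of the moment condition of \cite{HM25}.

\begin{defi}
For a label $i$ and $1\le m\le N/2$ we set
\[
G_{i,m}=\Big\{u\in\U:\frac1m\sum_{j=i}^{i+m-1}e^{ag_j(u)}\le4e^{aR}\Big\}.
\]
\end{defi}

The next result says that a state of small energy gives a definite weight to $G_{i,m}$, also after evolving for an arbitrary time. The constants do not depend on $m$ or $t$.

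\begin{prop}\label{prop:good}
For all $i,m$, all $t\geq0$ and all $K\in H^1(\mu)$,
\[
\int|K|^2\,P_t\eins_{G_{i,m}}\,d\mu\geq\frac12\Big(\|K\|^2-\frac{\cE(K)}{a^2}\Big).
\]
\end{prop}

\begin{proof}
\textit{Step 1}: The case $t=0$.

Let $\vartheta(y)=(e^{a(y-R)/2}-1)_+$ and define
\[
z=\big(1,m^{-1/2}\vartheta(g_i),\dots,m^{-1/2}\vartheta(g_{i+m-1})\big),\qquad(\chi_0,\dots,\chi_m)=z/|z| .
\]
We have $(\vartheta')^2\le\frac{a^2}2(1+\vartheta^2)$ and $|\nabla g_j|^2=2$. Therefore
\[
\sum_k|\nabla\chi_k|^2\le|z|^{-2}\sum_k|\nabla z_k|^2\le a^2 .
\]
Since $\sum_k\chi_k^2=1$, expanding the gradients (the IMS formula) gives
\[
\sum_k\cE(\chi_kK)=\cE(K)+\int\sum_k|\nabla\chi_k|^2|K|^2d\mu\le\cE(K)+a^2\|K\|^2 .
\]
For $k\geq1$ the function $\chi_kK$ vanishes on $\{g_{i+k-1}<R\}$. Proposition \ref{prop:hole} thus yields
\[
4a^2\int(1-\chi_0^2)|K|^2d\mu\le\cE(K)+a^2\|K\|^2 .
\]
Because $e^{a(y-R)}\le2+2\vartheta(y)^2$, we have $|z|^2>2$ outside $G_{i,m}$, and hence $1-\chi_0^2>1/2$ there. This shows
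\[
\int\eins_{G_{i,m}^c}|K|^2d\mu\le\frac{\cE(K)}{2a^2}+\frac12\|K\|^2,
\]
which is the claim for $t=0$.

\medskip
\textit{Step 2}: The case $t>0$.

By density we may assume $K\in C_c^\infty$. For $\varepsilon>0$ put $K_t=(P_t|K|^2+\varepsilon)^{1/2}$. By \eqref{eq:grad} and the Cauchy--Schwarz inequality,
\[
|\nabla K_t|\le\frac{P_t(|K||\nabla K|)}{K_t}\le\big(P_t|\nabla K|^2\big)^{1/2}.
\]
Hence $\cE(K_t)\le\cE(K)$, while $\|K_t\|^2=\|K\|^2+\varepsilon$. We apply Step 1 to $K_t$, let $\varepsilon\to0$, and use the symmetry of $P_t$.
\end{proof}

\section{Quantitative log-concavity of the ground state}\label{sec:hess}

We now bound $M$ from below. The first step compares it with the gain in convexity accumulated along the diffusion. We write $\mathbb E_u$ for the expectation of the diffusion started at $u$.

\begin{lem}\label{lem:control}
For all $u,f\in\U$,
\[
f\cdot M(u)f\geq\int_0^\infty\mathbb E_u\Big[\inf_{\xi\in\U}\Big(\xi\cdot D^2V(u_t)\xi+\frac{|\xi-f|^2}{8t^2}\Big)\Big]dt .
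\]
\end{lem}

\begin{proof}
Let $\xi_t$ solve $\dot\xi_t=-2M(u_t)\xi_t$ with $\xi_0=f$. By It\^o's formula and \eqref{eq:riccati}, the drift of $\xi_t\cdot M(u_t)\xi_t$ equals
\[
\xi_t\cdot(\cL M)\xi_t-4|M\xi_t|^2=-\xi_t\cdot D^2V\xi_t-\tfrac12|\dot\xi_t|^2 .
\]
Hence
\[
\xi_T\cdot M(u_T)\xi_T+\int_0^T\Big(\xi_t\cdot D^2V(u_t)\xi_t+\tfrac12|\dot\xi_t|^2\Big)dt
\]
is a local martingale in $T$. It is non-negative, so it is a supermartingale. Dropping the first term and letting $T\to\infty$ gives
\[
f\cdot M(u)f\geq\mathbb E_u\int_0^\infty\Big(\xi_t\cdot D^2V(u_t)\xi_t+\tfrac12|\dot\xi_t|^2\Big)dt .
\]
The claim follows from Hardy's inequality $\int_0^\infty t^{-2}|\xi_t-f|^2dt\le4\int_0^\infty|\dot\xi_t|^2dt$.
\end{proof}

Let $\mathcal D$ be the set of powers of two $m\in\{1,2,4,\dots\}$ with $m\le N/2$. The following assumption measures the stiffness of the blocks which satisfy the moment bound. It involves only the reference potential.

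\begin{assumption}\label{ass}
The function $\omega:[0,\pi]\to[0,a^2]$ is strictly increasing and concave, with $\omega(0)=0$ and $\omega(2\kappa)\geq\sqrt2\,\omega(\kappa)$ for $\kappa\le\pi/2$. For all $m\in\mathcal D$ and $u,\xi\in\U$,
\begin{equation}\label{eq:stiff}
\omega(\pi/m)^2\sum_{i=1}^N\eins_{G_{i,m}}(u)\,(\xi_{i+m}-\xi_i)^2\le\xi\cdot D^2\Vref(u)\xi .
\end{equation}
\end{assumption}

Put $\tau_m=1/\omega(\pi/m)$ and $J_m=(\tau_m/\sqrt2,\tau_m]$. Since $\tau_{2m}\geq\sqrt2\tau_m$, the intervals $J_m$, $m\in\mathcal D$, are disjoint. We define the weights
\[
p_{i,m}=\frac1{|J_m|}\int_{J_m}P_t\eins_{G_{i,m}}\,dt .
\]

\begin{prop}\label{prop:hess}
Under Assumption \ref{ass}, for all $u,f\in\U$,
\[
f\cdot M(u)f\geq\frac1{200}\sum_{m\in\mathcal D}\omega(\pi/m)\sum_{i=1}^Np_{i,m}(u)\,(f_{i+m}-f_i)^2 .
\]
\end{prop}

\begin{proof}
For any $\xi\in\U$,
\[
(f_{i+m}-f_i)^2\le3(f_{i+m}-\xi_{i+m})^2+3(\xi_{i+m}-\xi_i)^2+3(\xi_i-f_i)^2 .
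\]
By \eqref{eq:stiff} and $D^2V\geq D^2\Vref$, we get for $t\in J_m$
\begin{align*}
\sum_i\eins_{G_{i,m}}(u_t)(f_{i+m}-f_i)^2&\le6|\xi-f|^2+3\tau_m^2\,\xi\cdot D^2V(u_t)\xi\\
&\le48\tau_m^2\Big(\xi\cdot D^2V(u_t)\xi+\frac{|\xi-f|^2}{8t^2}\Big).
\end{align*}
We insert this into Lemma \ref{lem:control}, keep only the times in $\bigcup_mJ_m$, and use $|J_m|\geq\tau_m/4$.
\end{proof}

\section{Short range interactions and the excitation spectrum}\label{sec:short}

Combining Propositions \ref{prop:good} and \ref{prop:hess} with Bochner's inequality gives the general form of our main result.

\begin{thm}\label{thm:main}
Let $\Vref$ and $\omega$ satisfy Assumption \ref{ass}, and let $V$ be admissible for $\Vref$. Then:
\begin{enumerate}
\item[a)] in a sector $q\neq0$, every eigenvalue of $-\Delta_\U+V$ is at least $E(V)+\omega(|q|)/200$;
\item[b)] in the sector $0$, the second eigenvalue, counted with multiplicity, is at least $E(V)+\omega(2\pi/N)/200$.
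\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:approx} and the min--max principle in each sector, we may assume that $V$ is smooth. Let $e(q)$ be the lowest eigenvalue of $-\cL$ in the sector $q$. Thus $e(0)=0$ and $e(q)>0$ for $q\ne0$. For $\kappa\in\Q$ put
\[
\theta(\kappa)=\frac1{200a^2}\sum_{m\in\mathcal D}\omega(\pi/m)\,|e^{im\kappa}-1|^2,\qquad\nu(\kappa)=\frac{\omega(|\kappa|)}{100a^2}.
\]

\medskip
\textit{Step 1}: We have $\nu(\kappa)\le\theta(\kappa)<1$, and $\nu$ is subadditive on $\Q$.

If $\kappa\neq0$, there is a power of two $m$ with $\pi/2<m|\kappa|\le\pi$. It lies in $\mathcal D$ because $|\kappa|\geq2\pi/N$. For this $m$ we have $|e^{im\kappa}-1|^2\geq2$ and $\omega(\pi/m)\geq\omega(|\kappa|)$. This gives $\theta\geq\nu$. Moreover $\sum_m\omega(\pi/m)\le a^2/(1-2^{-1/2})$, so $\theta\le14/200$. Subadditivity holds since $\omega$ is increasing and concave with $\omega(0)=0$.

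\medskip
\textit{Step 2}: Every eigenvalue $\lambda>0$ of $-\cL$ in the sector $q$ satisfies
\begin{equation}\label{eq:rec}
1-\frac\lambda{a^2}\le\max_{\kappa\neq0}\,(1-\theta(\kappa))\Big(1-\frac{e(q-\kappa)}{a^2}\Big).
\end{equation}

Let $F$ be a corresponding eigenfunction, and let $Y_1,\dots,Y_N$ be the coordinates of $\nabla F$ in $\mathbb C^N$. Define
\[
F_\kappa=N^{-1/2}\sum_je^{i\kappa j}Y_j,\qquad\kappa\in\Q .
\]
Then $F_0=0$. Differentiating $F\circ\sigma=e^{iq}F$ gives $Y_j\circ\sigma=e^{iq}Y_{j+1}$. Hence $F_\kappa$ lies in the sector $q-\kappa$, and
\begin{equation}\label{eq:sector}
\cE(F_\kappa)\geq e(q-\kappa)\|F_\kappa\|^2 .
\end{equation}
By Parseval's identity,
\[
\|\cL F\|^2=\lambda\,\cE(F)=\lambda\sum_\kappa\|F_\kappa\|^2,\qquad\int|D^2F|^2d\mu=\sum_\kappa\cE(F_\kappa).
\]
At each point $u$ we apply Proposition \ref{prop:hess} to the real and imaginary parts of $\nabla F(u)$. Then we apply Proposition \ref{prop:good} to $K=Y_{j+m}-Y_j$, and use Parseval's identity again. This yields
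\begin{align*}
2\int\overline{\nabla F}\cdot M\nabla F\,d\mu&\geq\frac1{100}\sum_{m\in\mathcal D}\omega(\pi/m)\sum_j\int p_{j,m}\,|Y_{j+m}-Y_j|^2d\mu\\
&\geq\frac1{200}\sum_{m\in\mathcal D}\omega(\pi/m)\sum_j\Big(\|Y_{j+m}-Y_j\|^2-\frac{\cE(Y_{j+m}-Y_j)}{a^2}\Big)\\
&=\sum_\kappa\theta(\kappa)\big(a^2\|F_\kappa\|^2-\cE(F_\kappa)\big).
\end{align*}
Now \eqref{eq:bochner}, \eqref{eq:sector} and $\theta<1$ imply
\[
\lambda\sum_{\kappa\neq0}\|F_\kappa\|^2\geq\sum_{\kappa\neq0}\Big((1-\theta(\kappa))\,e(q-\kappa)+a^2\theta(\kappa)\Big)\|F_\kappa\|^2 .
\]
The functions $F_\kappa$ do not all vanish, since $\lambda>0$. So $\lambda$ is at least one of the coefficients on the right, which is \eqref{eq:rec}.

\medskip
\textit{Step 3}: Solving the recursion.

Put $y(q)=1-e(q)/a^2$ and $Z=\max_qy(q)e^{\nu(q)}$. Since $y(0)=1$, we have $Z\geq1$. Suppose that $Z>1$. Then the maximum is attained at some $q\neq0$, and $y(q)>0$. By \eqref{eq:rec} there is $\kappa\neq0$ with $y(q)\le(1-\theta(\kappa))y(q-\kappa)$. In particular $y(q-\kappa)>0$. By Step 1 we have $1-\theta(\kappa)<e^{-\nu(\kappa)}$, and therefore
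\[
y(q)<e^{-\nu(\kappa)}\,Ze^{-\nu(q-\kappa)}\le Ze^{-\nu(q)}=y(q),
\]
a contradiction. Hence $y(q)\le e^{-\nu(q)}$ for all $q$. Since $\nu\le1$, this gives
\[
e(q)\geq a^2\big(1-e^{-\nu(q)}\big)\geq\frac{a^2\nu(q)}2=\frac{\omega(|q|)}{200},
\]
which proves a). For a positive eigenvalue $\lambda$ in the sector $0$, inequality \eqref{eq:rec} and $y\le1$ give $1-\lambda/a^2\le e^{-\nu(2\pi/N)}$. The eigenvalue $0$ is simple, so b) follows in the same way.
\end{proof}

It remains to verify Assumption \ref{ass}. For this the nearest neighbour interaction is sufficient.

\begin{lem}\label{lem:nn}
Let $B=5e^{aR}/b$. For every reference potential, all $m\le N/2$ and all $u,\xi\in\U$,
\[
\sum_i\eins_{G_{i,m}}(u)\,(\xi_{i+m}-\xi_i)^2\le Bm^2\,\xi\cdot D^2\Vref(u)\xi .
\]
\end{lem}

\begin{proof}
On $G_{i,m}$ we have $\sum_{j=i}^{i+m-1}1/\phi''(g_j)\le m(1+4e^{aR})/b\le Bm$. By the Cauchy--Schwarz inequality,
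\[
(\xi_{i+m}-\xi_i)^2\le Bm\sum_{j=i}^{i+m-1}\phi''(g_j)(\xi_{j+1}-\xi_j)^2 .
\]
When we sum over $i$, each $j$ occurs $m$ times. Finally, $\sum_j\phi''(g_j)(\xi_{j+1}-\xi_j)^2\le\xi\cdot D^2\Vref\,\xi$ by the definition of a reference potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Take $\Vref=\sum_j\phi(g_j)$. By Lemma \ref{lem:nn}, Assumption \ref{ass} holds with $\omega(\kappa)=\frac\kappa\pi\min(a^2,B^{-1/2})$. Put
\[
v=\frac{\ell\,\min(a^2,B^{-1/2})}{200\pi}.
\]
For $q=-P\ell$ we have $|q|=\ell\,\dist(P,2\pi\rho\Z)$. By Theorem \ref{thm:main}, the ground state of $\h$ is simple and lies in the sector $0$. Hence $E_N(0)=E(V)$, and \eqref{eq:landau} follows from Lemma \ref{lem:red} and Theorem \ref{thm:main} a).

Every other eigenvalue of $\h$ is at least $E(V)+2\pi v/L$. The ground state of $\h$ contributes to the spectrum of $H$ exactly the values $E(V)+P^2/N$ with $P\in2\pi\rho\Z$. The smallest of these with $P\neq0$ is $E(V)+4\pi^2\rho/L$. This proves the statement on the gap.
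\end{proof}

\begin{ex}[Completely monotone potentials]\label{ex:cm}
Let $w(x)=\int_0^\infty e^{-t|x|}\,\zeta(dt)$ be finite for $x\neq0$ and non-constant, where $\zeta$ is a positive measure. Choose $a$ such that $b:=\int_{(0,a]}t^2\zeta(dt)>0$. Then $w''(x)\geq be^{-ax}$ for $x>0$. Since $w''$ is decreasing and integrable at infinity, the series \eqref{eq:per} converges, and $W$ satisfies \eqref{eq:W} for every $L$. This covers $|x|^{-s}$ for all $s>0$, the Yukawa potential $e^{-|x|}/|x|$, and $e^{-|x|}$.
\end{ex}

\section{Long-range interactions and the excitation spectrum}\label{sec:long}

Throughout this section $W$ is the periodic Riesz potential associated with $w(x)=\alpha|x|^{-s}$. The constants $c,C>0$ depend only on $\alpha,s,\rho$. For $s\le1$, distant pairs make the gas stiffer than Lemma \ref{lem:nn} can detect.

\begin{prop}\label{prop:lower}
For all $s>0$ and $k=\dist(P,2\pi\rho\Z)$ we have $E_N(P)-E_N(0)-P^2/N\geq c\,\Omega_s(k)$.
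\end{prop}

\begin{proof}
For $s>1$ this is Theorem \ref{thm:intro1}, so let $0<s\le1$. Take $a=1$. Choose $b>0$ and a smooth function $\tilde\phi$ on $\R$ such that
\[
\tilde\phi''(y)\geq c(1+y_+)^{-s-2}\ \text{ on }\R,\qquad\phi''+\tilde\phi''\le w''\ \text{ on }(0,\infty).
\]
Write $g_{j,n}=g_j+\dots+g_{j+n-1}$. The potential of the gas is admissible for
\[
\Vref=\sum_j\phi(g_j)+\sum_{1\le n<N/2}\sum_j\tilde\phi(g_{j,n}),
\]
because the pairs $\{j,j+n\}$ with $1\le n<N/2$ are distinct. Let $A_n=\sum_j\tilde\phi''(g_{j,n})(\xi_{j+n}-\xi_j)^2$, so that $\sum_nA_n\le\xi\cdot D^2\Vref\,\xi$. Let $T_m=\sum_i\eins_{G_{i,m}}(\xi_{i+m}-\xi_i)^2$.

Suppose that $m=n_1+\dots+n_p$, where $1\le n_l\le\bar n$ and $n_l<N/2$. By H\"older's inequality,
\[
\frac1{\tilde\phi''(g_{j,n})}\le Cn^{s+1}\sum_{j'=j}^{j+n-1}\big(1+(g_{j'})_+\big)^{s+2}.
\]
On $G_{i,m}$ the sum of $(1+(g_j)_+)^{s+2}$ over the whole block is at most $Cm$. We go from $i$ to $i+m$ in steps of lengths $n_1,\dots,n_p$, apply the Cauchy--Schwarz inequality, and sum over $i$. This gives
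\begin{equation}\label{eq:chain}
T_m\le C\,\bar n^{s+1}m\sum_{l=1}^pA_{n_l}.
\end{equation}

Let $4\le m\le N/2$. If $s<1$, we use $m=n+(m-n)$ and average \eqref{eq:chain} over $1\le n<m$. We obtain
\[
T_m\le Cm^{1+s}\sum_nA_n .
\]
If $s=1$ and $1\le n\le\sqrt m$, then $m$ is a sum of at most $m/n$ terms, each equal to $n$ or $n+1$. Hence \eqref{eq:chain} gives $n^{-1}T_m\le Cm^2(A_n+A_{n+1})$. Summing over $n\le\sqrt m$ yields
\[
T_m\le\frac{Cm^2}{\log(2m)}\sum_nA_n .
\]
For $m\le2$ we use Lemma \ref{lem:nn}. Thus \eqref{eq:stiff} holds for $\omega(\kappa)=c\,\Omega_s(\rho\kappa)$. This function is increasing and concave on $[0,\pi]$ and satisfies $\omega(2\kappa)\geq\sqrt2\,\omega(\kappa)$. For small $c$ it is bounded by $a^2$. We conclude by Theorem \ref{thm:main} and Lemma \ref{lem:red}.
\end{proof}

We turn to the upper bound. Let $\Psi$ be the normalised ground state of $H$ and $\widetilde H=H-E_N(0)$. Fix $k\in\frac{2\pi}L\Z$ with $0<k\le\pi\rho$, and put
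\[
\mathsf c=\sum_j\cos(kx_j),\qquad m_r=\langle\mathsf c\Psi,\widetilde H^r\mathsf c\Psi\rangle,\quad r=-1,0,1 .
\]
The density $|\Psi|^2$ is translation invariant. Hence $\mathsf c\Psi$ is orthogonal to $\Psi$, and
\begin{equation}\label{eq:sumrules}
m_0=\frac N2S_N(k),\qquad m_1=\int|\nabla\mathsf c|^2|\Psi|^2dx=\frac{Nk^2}2 .
\end{equation}

\begin{lem}\label{lem:susc}
We have $m_{-1}\geq cNk^2/\Omega_s(k)^2$.
\end{lem}

\begin{proof}
\textit{Step 1}: Energy bounds.

Let $V_*=V(0)$ be the potential energy of equally spaced particles. It is the minimum of $V$. If $|x_j-j\ell|\le\ell/4$ for all $j$, Taylor's formula and \eqref{eq:per} give $V\le V_*+CN$. A product trial state supported in this region shows $E_N(0)\le V_*+CN$. Hence the kinetic energy of $\Psi$ and the expectation of $V-V_*$ are both at most $CN$.

Let $w_1(x)=w(x)-w(2\ell)-w'(2\ell)(x-2\ell)$ for $0<x\le2\ell$, and $w_1=0$ beyond. Let $V_1$ be the interaction energy for the potential $w_1(x)+w_1(L-x)$ on $(0,L)$. Then $V-V_1$ is convex and $\sigma$-invariant, hence minimal at $u=0$. Therefore $V_1\le V-V_*+CN$. Denote by $d_{ij}$ the distance of $x_i$ and $x_j$ on the circle. Since $w_1(x)\geq cx^{-s}$ on $(0,\ell]$, we obtain
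\[
\int\sum_{i<j}d_{ij}^{-s}\eins_{\{d_{ij}\le\ell\}}|\Psi|^2dx\le CN .
\]
Divide the circle into $N$ cells of length $\ell$, with occupation numbers $n_1,\dots,n_N$. The last bound implies that $\sum_ln_l^2$ has expectation at most $CN$.

Consider the decreasing function $I(d)=\min(d^{-s},k^{-2}d^{-s-2})$. We treat distances up to $\ell$ with the last display, and larger distances with $\sum_ln_ln_{l+p}\le\sum_ln_l^2$. This gives
\begin{equation}\label{eq:pairs}
\int\sum_{i<j}\sum_{n\in\Z}I(|x_i-x_j+nL|)\,|\Psi|^2dx\le CN\Big(1+\sum_{p\geq1}I(p\ell)\Big)\le CN\frac{\Omega_s(k)^2}{k^2}.
\end{equation}

\medskip
\textit{Step 2}: A deformed ground state.

For $|t|\le1/2$ let $\Phi_t(x)=x+t\eta(x)$, where $\eta(x)=k^{-1}\sin(kx)$. This is a diffeomorphism of the circle. Define the normalised state $\Psi_t$ by
\[
\Psi_t(\Phi_t(x_1),\dots,\Phi_t(x_N))=\Psi(x)\prod_j\Phi_t'(x_j)^{-1/2}.
\]
Its kinetic energy is
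\[
\sum_j\int\Phi_t'(x_j)^{-2}\Big|\partial_j\Psi-\frac{\Phi_t''(x_j)}{2\Phi_t'(x_j)}\Psi\Big|^2dx .
\]
By Step 1 and $k\le\pi\rho$, the second derivative of this expression in $t$ is at most $CN$ in absolute value.

For every $n\in\Z$ we have $|\eta(x_i)-\eta(x_j)|\le\min(|x_i-x_j+nL|,2/k)$. In particular, $\Phi_t$ changes each of these distances by at most one half of its value. By \eqref{eq:per} and \eqref{eq:pairs}, the second derivative in $t$ of the potential energy of $\Psi_t$ is at most $CN\Omega_s(k)^2/k^2$. Note that $\Omega_s(k)\geq ck$. Since $\widetilde H\geq0$ and $\widetilde H\Psi=0$, we conclude that
\begin{equation}\label{eq:deform}
\langle\Psi_t,\widetilde H\Psi_t\rangle\le\langle\Psi_t,\widetilde H\Psi_t\rangle+\langle\Psi_{-t},\widetilde H\Psi_{-t}\rangle\le CNt^2\,\frac{\Omega_s(k)^2}{k^2}.
\end{equation}

\medskip
\textit{Step 3}: Conclusion.

We let $t\to0$ at fixed $N$. Each $x_j$ is uniformly distributed under $|\Psi|^2$, so
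\[
\langle\Psi_t,\mathsf c\Psi_t\rangle=\int\sum_j\cos\big(kx_j+t\sin(kx_j)\big)|\Psi|^2dx=-\frac{Nt}2+O(t^2).
\]
Since $\Psi\in H^1$, we have $\|\Psi_t-\Psi\|_{L^2}=O(t)$. Hence the left side also equals $2\operatorname{Re}\langle\mathsf c\Psi,\Psi_t\rangle+O(t^2)$. By the Cauchy--Schwarz inequality,
\[
\frac{N^2t^2}{16}+O(|t|^3)\le|\langle\mathsf c\Psi,\Psi_t\rangle|^2\le m_{-1}\,\langle\Psi_t,\widetilde H\Psi_t\rangle .
\]
Together with \eqref{eq:deform} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
By Lemma \ref{lem:red} and complex conjugation, $E_N(P)-E_N(0)-P^2/N$ depends only on $k=\dist(P,2\pi\rho\Z)$, and it vanishes for $k=0$. The lower bound is Proposition \ref{prop:lower}.

Let $k\neq0$ and $\varepsilon=E_N(k)-E_N(0)$. The vector $\mathsf c\Psi$ is a sum of two vectors with momenta $k$ and $-k$. Its spectral measure with respect to $\widetilde H$ is therefore supported in $[\varepsilon,\infty)$, and
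\[
\varepsilon\,m_{-1}\le m_0\le\frac{m_1}\varepsilon .
\]
By \eqref{eq:sumrules} and Lemma \ref{lem:susc} we get $\varepsilon^2\le m_1/m_{-1}\le C\,\Omega_s(k)^2$, which gives the upper bound on the energy. Inserting $\varepsilon\geq c\,\Omega_s(k)$ on both sides of the last display gives
\[
cN\frac{k^2}{\Omega_s(k)}\le m_0\le CN\frac{k^2}{\Omega_s(k)} .
\]
By \eqref{eq:sumrules}, this is the claim on $S_N(k)$.
\end{proof}

\end{document}
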